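\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\title{A short construction of small triangulations of $\mathbb{R}P^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Venturello and Zheng that $\R P^d$ has a PL triangulation on $F_{d+4}-2$ vertices for every $d$, where $F_i$ is the $i$-th Fibonacci number. The induction step consists of slicing a join with a hyperplane. The same step yields triangulations on at most $2^{(1+o(1))\sqrt{d\log_2 d}}$ vertices.
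\end{abstract}

\maketitle

\section{Introduction and main results}

The least number of vertices of a simplicial complex homeomorphic to a given manifold is known in few cases. For the real projective space $\R P^d$ it equals $3,6,11,16,24$ when $d=1,\dots,5$; see \cite{GSY} for the history and \cite{Cha} for the last lower bound. Arnoux and Marin \cite{AM} showed that more than $\binom{d+2}{2}$ vertices are needed when $d\geq3$, and a superpolynomial lower bound of Frick et al.\ is reported in \cite[Remark 3.2]{GSY}.

Upper bounds are usually obtained on the double cover. Following Walkup \cite{Wal}, one looks for a centrally symmetric (cs) sphere without induced cs $4$-cycles and identifies antipodal points. K\"uhnel \cite{Kuh} obtained $2^{d+1}-1$ vertices in this way, and Venturello and Zheng lowered the base of the exponential to the golden ratio. Our purpose is to give a simple proof of their theorem. We index the Fibonacci numbers so that $F_1=F_2=1$.

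\begin{theorem}[{\cite[Theorem 1.3]{VZ}}]\label{thm:main}
For every $d\geq0$, some cs PL $d$-sphere with exactly $2F_{d+4}-4$ vertices has no induced cs $4$-cycle, and $\R P^d$ has a PL triangulation with exactly $F_{d+4}-2$ vertices.
\end{theorem}

In \cite{VZ} the number $2F_{d+4}=6F_{d+1}+4F_d$ is written as $3F_{d+1}+7F_d+3F_{d-1}$. The proof there carries a flag of spheres and two families of balls through the induction. It relies on locally acyclic orientations, the link condition for edge contractions, and Newman's theorem.

The simplest earlier argument that we know, for large $d$, is due to Adiprasito, Avvakumov and Karasev \cite{AAK}, whose bound is subexponential. They form the convex hull of the normalized indicator vectors of a set family and of their negatives. They control its facets through an exchange property of the family and a concavity estimate, and then triangulate the boundary symmetrically. Frankl, Pach and P\'alv\"olgyi \cite{FPP} optimized the parameters to get $2^{(1+o(1))\sqrt{2d\log_2 d}}$ vertices. This construction does not give Theorem \ref{thm:main} in low dimensions: for $d=3$ it uses at least $14$ vertices instead of $11$.

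We borrow one idea from \cite[Claim 3.1]{AAK}. All vertices are placed in two opposite orthants, so that neighbors in the same orthant have intersecting supports and neighbors in opposite orthants have disjoint supports. We use this idea without a convex hull, to reduce the problem to triangulating a single simplex. There is then no symmetry to preserve and no PL type to verify. Slicing a join with a hyperplane turns a suitable triangulation of the $d$-simplex on $m$ vertices into one of the $(d+k)$-simplex on
\[
(k+1)m+2^k-1
\]
vertices. Theorem \ref{thm:main} follows from the case $k=3$ and the identity $F_{n+3}=4F_n+F_{n-3}$. Letting $k$ grow also gives the subexponential bound, with an exponent smaller than that of \cite{FPP} by a factor of $\sqrt2$.

\begin{theorem}\label{thm:subexp}
As $d\to\infty$, the space $\R P^d$ has PL triangulations with at most $2^{(1+o(1))\sqrt{d\log_2 d}}$ vertices.
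\end{theorem}

\section{Definitions}

All complexes are finite and contain the empty face. A \emph{subdivision} of a set $X\subseteq\R^n$ is a polytopal complex with union $X$. It is a \emph{triangulation} if its cells are simplices. We use four elementary operations; see \cite[Chapter 2]{RS} for background.
\begin{itemize}
\item \emph{Join.} If $K$ and $L$ triangulate disjoint faces $X$ and $Y$ of a simplex, then $K*L=\{\conv(\sigma\cup\tau):\sigma\in K,\ \tau\in L\}$ triangulates $\conv(X\cup Y)$.
\item \emph{Cone.} If $b$ is a point of a polytope $P$, and $K$ triangulates the union of the facets of $P$ that miss $b$, then the cone over $K$ with apex $b$ triangulates $P$.
\item \emph{Slice.} If $K$ triangulates $X$ and $H$ is a hyperplane, then $\{\sigma\cap H:\sigma\in K\}$ subdivides $X\cap H$. Its vertices are the vertices of $K$ in $H$, together with one point on each edge whose ends lie strictly on opposite sides of $H$.
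\item \emph{Refinement.} Every subdivision can be refined to a triangulation with the same vertices \cite[Proposition 2.9]{RS}.
\end{itemize}

A \emph{PL $d$-sphere} is a simplicial complex PL homeomorphic to the boundary of a convex $(d+1)$-polytope. Links in a PL sphere are again PL spheres. A \emph{PL triangulation} of a closed manifold is a simplicial complex homeomorphic to it in which the links of all nonempty faces are PL spheres. A complex is \emph{cs} if it comes with a simplicial involution that fixes no nonempty face; ours will be $x\mapsto-x$. A \emph{cs $4$-cycle} is a cycle $v,w,-v,-w$ in its graph. There is no such cycle, induced or not, if the closed stars $\st(v)$ and $\st(-v)$ are disjoint for every vertex $v$.

Let $\Delta^d=\conv\{e_0,\dots,e_d\}\subset\R^{d+1}$ be the standard simplex, with faces $\Delta_I=\conv\{e_i:i\in I\}$. The \emph{support} of $x\in\Delta^d$ is $\{i:x_i>0\}$.

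\begin{definition}
A subdivision of $\Delta^d$ is \emph{intersecting} if any two points $x,y$ of the same cell have intersecting supports, or equivalently satisfy $\langle x,y\rangle>0$.
\end{definition}

This property passes to every refinement. For a triangulation, bilinearity shows that it is enough to check it on the two ends of each edge.

\begin{example}\label{ex:triangle}
Joining the midpoints of the sides of $\Delta^2$ gives an intersecting triangulation with six vertices and four triangles.
\end{example}

\section{From triangulations of simplices to a triangulation of \texorpdfstring{$\R P^d$}{RPd}}

We first construct one intersecting triangulation in each dimension, then show how to combine two intersecting triangulations, and finally pass to the sphere.

\subsection{The triangulation \texorpdfstring{$U_k$}{Uk}}
Theorem \ref{thm:main} requires the following lemma only for $k\leq3$.

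\begin{lemma}\label{lem:U}
For every $k\geq1$ there is an intersecting triangulation $U_k$ of $\Delta^k$ with $2^k-1$ vertices in the hyperplane $x_0=0$ and $k+1$ vertices outside it.
\end{lemma}

\begin{proof}
Cut off the corner $\{x\in\Delta^k:x_0\geq\frac12\}$. It is a simplex with $k+1$ vertices, and the support of each of its points contains $0$. For nonempty $I\subseteq\{1,\dots,k\}$ consider the prism
\[
P_I=\{x\in\Delta_{I\cup\{0\}}:x_0\leq\tfrac12\}.
\]
Its facets are the bottom $\Delta_I$, the top, which is a face of the corner, and, if $|I|\geq2$, the sides $P_{I\setminus\{i\}}$ for $i\in I$. In order of increasing $|I|$, triangulate $P_I$ by coning its top and its already triangulated sides from the barycenter $b_I$ of its bottom. Each step extends the triangulations of the smaller prisms and leaves the top undivided. Hence $P_{\{1,\dots,k\}}$ and the corner together form a triangulation of $\Delta^k$. Its vertices are those of the corner and the $2^k-1$ points $b_I$.

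An edge that is not in the corner joins some $b_I$ to a point $x\in P_I$, and $\langle b_I,x\rangle=(1-x_0)/|I|>0$.
\end{proof}

\subsection{The slice of a join}

\begin{lemma}\label{lem:slice}
If $\Delta^d$ has an intersecting triangulation $T$ with $m$ vertices, then for every $k\geq1$ the simplex $\Delta^{d+k}$ has one with $(k+1)m+2^k-1$ vertices.
\end{lemma}

\begin{proof}
Regard $\Delta^k$ and $\Delta^d$ as complementary faces of $\Delta^{k+d+1}\subset\R^{k+1}\times\R^{d+1}$, with coordinates $(x,y)$. Slice the triangulation $U_k*T$ of this simplex with the hyperplane
\[
H=\{(x,y):x_0=y_0+\dots+y_d\}.
\]
The linear map $(x,y)\mapsto(x_1,\dots,x_k,2y_0,\dots,2y_d)$ takes $\Delta^{k+d+1}\cap H$ bijectively onto $\Delta^{d+k}$, so we obtain a subdivision of $\Delta^{d+k}$.

Exactly $2^k-1$ vertices of $U_k$ lie in $H$. The other $k+1$ lie strictly on one side of $H$, and the $m$ vertices of $T$ lie strictly on the other. The subdivision therefore has $2^k-1+(k+1)m$ vertices.

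Let $(x,y)$ and $(x',y')$ lie in a cell $\conv(\sigma\cup\tau)\cap H$, where $\sigma\in U_k$ and $\tau\in T$. Neither $x$ nor $x'$ is zero, since $x=0$ would force $y=0$. Thus they are positive multiples of points of $\sigma$, and $x_i,x'_i>0$ for some $i$. If $i\geq1$, the two images in $\Delta^{d+k}$ have intersecting supports. If $i=0$, the equation of $H$ shows that $y$ and $y'$ are nonzero. They are then positive multiples of points of $\tau$, so $y_j,y'_j>0$ for some $j$, and again the supports intersect.

The subdivision is thus intersecting, and it remains to refine it to a triangulation with the same vertices.
\end{proof}

\subsection{From the simplex to the sphere and its quotient}
The next statement is a PL version of the reduction in \cite{AAK}. The passage to the quotient is the standard one \cite{Wal}, and we include it for completeness.

\begin{proposition}\label{prop:sphere}
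If $\Delta^d$ has an intersecting triangulation $T$ with $m$ vertices, then there is a cs PL $d$-sphere with $2m$ vertices and no cs $4$-cycle, whose antipodal quotient is a PL triangulation of $\R P^d$ with $m$ vertices.
\end{proposition}

\begin{proof}
Let $T_I$ be the restriction of $T$ to $\Delta_I$. The proper faces of the cross-polytope $C=\conv\{\pm e_0,\dots,\pm e_d\}$ are the simplices $\conv(\Delta_I\cup-\Delta_J)$ with $I\cap J=\emptyset$. Triangulate each of them by $T_I*(-T_J)$. This rule is compatible with passing to smaller faces and with $x\mapsto-x$. It therefore defines a triangulation $S=-S$ of $\partial C$, which is a cs PL $d$-sphere. Its $2m$ vertices are those of $T$ and their negatives.

Let $u$ and $v$ be vertices of $T$, possibly equal. If $u$ and $v$ lie in a common simplex of $S$, then they lie in a common simplex of $T$, so their supports intersect. If $u$ and $-v$ lie in a common simplex of $S$, then the supports of $u$ and $v$ are disjoint, because $I\cap J=\emptyset$. Hence $u$ does not belong to both $\st(v)$ and $\st(-v)$, and by symmetry neither does $-u$. These two stars are therefore disjoint, and $S$ has no cs $4$-cycle.

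Let $\pi:\partial C\to\partial C/\{\pm1\}=\R P^d$ be the quotient map, and let $\sigma,\tau\in S$. If $\sigma$ and $\tau$ share a vertex $v$, then $\sigma\in\st(v)$ and $-\tau\in\st(-v)$ are disjoint. So $\sigma$ meets at most one of $\tau$ and $-\tau$. It follows that $\pi$ is injective on each simplex and that $\pi(\sigma)\cap\pi(\tau)$ is a common face of $\pi(\sigma)$ and $\pi(\tau)$. The images thus form a simplicial complex on $m$ vertices with underlying space $\R P^d$. Since $\st(v)$ contains no antipodal pair, $\pi$ maps it isomorphically onto $\st(\pi(v))$. Hence the links of nonempty faces are isomorphic to links in $S$, and are PL spheres.
\end{proof}

\section{The induction step}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:sphere}, it suffices to find an intersecting triangulation of $\Delta^d$ with exactly $N_d=F_{d+4}-2$ vertices. For $d=0,1,2$ take a point, $U_1$ and $U_2$, which have $1$, $3$ and $6$ vertices.

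Given such a triangulation of $\Delta^d$, Lemma \ref{lem:slice} with $k=3$ gives an intersecting triangulation of $\Delta^{d+3}$ with $4N_d+7$ vertices. Since $F_{n+3}=3F_n+2F_{n-1}=4F_n+F_{n-3}$, we have
\[
N_{d+3}-(4N_d+7)=F_{d+1}-1\geq0.
\]
Add the missing vertices one at a time, each by coning the boundary of a maximal simplex from an interior point. The result is a refinement, so it is still intersecting.
\end{proof}

Let $g(d)$ be the least number of vertices of an intersecting triangulation of $\Delta^d$. Restriction to a facet shows that $g$ is nondecreasing. We have $g(0)=1$, and Lemma \ref{lem:slice} gives
\begin{equation}\label{eq:rec}
g(d+k)\leq(k+1)g(d)+2^k-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:subexp}]
Fix an integer $\ell\geq2$. We claim that $g\bigl(\ell\binom j2\bigr)\leq2^{j\ell}$ for all $j\geq1$ with $j\ell\leq2^\ell$. The case $j=1$ is clear. If the claim holds for $j$ and $(j+1)\ell\leq2^\ell$, then \eqref{eq:rec} with $k=j\ell$ gives
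\[
g\Bigl(\ell\tbinom{j+1}2\Bigr)\leq(j\ell+2)\,2^{j\ell}\leq2^{(j+1)\ell}.
\]
For large $d$ take $\ell=\lceil\log_2(\sqrt d\,\log_2d)\rceil=(\frac12+o(1))\log_2d$ and $j=\lceil\sqrt{2d/\ell}\,\rceil+1$. Then $\ell\binom j2\geq d$ and $j\ell=(1+o(1))\sqrt{d\log_2d}\leq2^\ell$. Hence $g(d)\leq2^{j\ell}$, and Proposition \ref{prop:sphere} completes the proof.
\end{proof}

\begin{remark}
The triangulation $U_2$ is that of Example \ref{ex:triangle}, and the corresponding sphere is the boundary of the icosahedron. From $U_3$ we get a vertex-minimal triangulation of $\R P^3$. Table \ref{table} lists the bounds obtained from \eqref{eq:rec} with the best choice of $k$. For $d=6$ the value $45$ equals the one found by computer search in \cite{GSY}, which Kolosov has since lowered to $44$; see \cite[Remark 3.1]{GSY}.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrrrrr}
$d$ & 1&2&3&4&5&6&7&8&9&10\\ \hline
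$F_{d+4}-2$ & 3&6&11&19&32&53&87&142&231&375\\
bound from \eqref{eq:rec} & 3&6&11&19&30&45&67&97&140&196\\
$k$ in the last step & 1&2&3&3&4&4&5&5&6&6
\end{tabular}
\medskip
\caption{Numbers of vertices of PL triangulations of $\R P^d$.}
\label{table}
\end{table}

\begin{remark}
Each use of Lemma \ref{lem:slice} adds a block of $k$ coordinates. If we start from a point, the supports of the resulting vertices are the nonempty sets that have at most one element in each block after the first block they meet. A family of this form appears in the proof of \cite[Lemma 2.1]{FPP}, as an extremal example for a problem on set systems. Such families need not have the exchange property required in \cite{AAK}. For $U_3$ it fails on the pair $\{0\}$, $\{1,2,3\}$.
\end{remark}

\section{Open problems}

The logarithm in Theorem \ref{thm:subexp} comes from the factor $k+1$ in \eqref{eq:rec}. We do not know whether it can be avoided.

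\begin{question}
Is $g(d)\leq2^{O(\sqrt d)}$?
\end{question}

In dimensions $4$ and $5$ the values in Table \ref{table} exceed the true minima $16$ and $24$. The loss could come from the recursion, or already from the reduction to a simplex.

\begin{question}
For which $d$ is $g(d)$ the least number of vertices of a triangulation of $\R P^d$?
\end{question}

\end{document}
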